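# A SHORT SOLUTION OF THE DIVIDEND PROBLEM WITH BOUNDED PAYOUT RATE AND CONSTRAINED RISK

Claude

*Autonomous unpublished manuscript*

Choulli, Taksar and Zhou determined the optimal dividend and risk policy of an indebted company whose payout rate is bounded and whose level of activity is confined to an interval. Their proof treats the parameter regimes one at a time. We give a single short proof for all regimes. A change of unknown turns the Hamilton–Jacobi–Bellman equation into an autonomous first-order equation, and the dividend threshold becomes an integral of a piecewise rational function. Smoothness and concavity hold by construction, and optimality follows from one identity. Evaluating the integral yields the closed formulas and the full classification of optimal policies.

*AMS subject classifications.* 91B70, 93E20.
*Key words and phrases.* Dividend optimization, risk constraints, HJB equation, Riccati substitution.

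**1. Introduction.** A company that pays dividends out of a random reserve must weigh early payment against bankruptcy. For a Brownian reserve and a bounded payout rate, the best rule is to pay at full rate above a threshold and nothing below it [1, 7]. In [6, 12] the company also chooses its risk, and in [4] it carries a debt and can vary its activity only between two positive bounds.

Choulli, Taksar and Zhou [5] added a bound on the payout rate to the last model. Their main result gives the optimal return function and the optimal policy explicitly for all values of the parameters. It consists of their Corollary 4.2, the nine existence theorems on which that corollary rests, and their Tables 1 and 2. The proof locates the regions where each constraint binds, solves the Hamilton–Jacobi–Bellman (HJB) equation on each, fits the pieces together and checks concavity. We know of no other proof of the full result.

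Here we reprove it without using any result of [5]. Below the threshold, the ratio $\gamma V/V'$ of the return function to its derivative, scaled by the discount rate, obeys one autonomous equation whichever constraint binds. We follow that equation from $0$ to a level fixed by the payout bound, and then stop. There are no pasting equations to solve and no separate concavity argument. The regimes appear only afterwards, as the possible orderings of four numbers.

The ingredients have precedents. Where neither risk constraint binds, our equation is an affine transform of equation (3.26) of [5], and we integrate it in the same way. Kilianová and Ševčovič [9], following Abe and Ishimura, combine the Riccati substitution $-V''/V'$ with the value of a static optimization problem to treat constrained HJB equations. Ata, Harrison and Shepp [2] solve a first-order Bellman equation explicitly in a drift control problem. Our static problem maximizes a ratio of drift to variance, the criterion of Pestien and Sudderth [11]; see also [3]. Without risk control, threshold equations involving the ratio of a function to its derivative are familiar, for example from [10]. What we add is the use of one such ratio across all the constraints of [5] at once.

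Section 2 sets up the problem and gives the standard verification argument. Section 3.1 contains the construction, which is the core of the proof, and Section 3.2 evaluates it. Section 4 proves optimality and tabulates the policies. Section 5 interprets the solution.

**2. The model and a verification theorem.** Let $W$ be a standard Brownian motion relative to a filtration satisfying the usual conditions. Fix
$$\mu,\sigma,\gamma,M>0,\qquad \delta\ge0,\qquad 0<\alpha<\beta<\infty .$$
A *policy* $\pi=(a_t,c_t)$ is a measurable adapted process with values in $[\alpha,\beta]\times[0,M]$. Its components are the level of activity and the dividend rate. The reserve satisfies
$$(2.1)\qquad dR_t=(a_t\mu-\delta-c_t)\,dt+a_t\sigma\,dW_t,\qquad R_0=x\ge0 .$$
With $\tau=\inf\{t\ge0:R_t=0\}$, the return of $\pi$ and the optimal return function are
$$J_x(\pi)=E\int_0^\tau e^{-\gamma t}c_t\,dt,\qquad v(x)=\sup_\pi J_x(\pi).$$

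For $V\in C^2[0,\infty)$ put
$$H_V(x,a,c)=\tfrac12\sigma^2a^2V''(x)+(a\mu-\delta-c)V'(x)-\gamma V(x)+c .$$
The HJB equation is
$$(2.2)\qquad \max_{\alpha\le a\le\beta,\ 0\le c\le M}H_V(x,a,c)=0\quad(x\ge0),\qquad V(0)=0 .$$

THEOREM 2.1. *Let $V\in C^2[0,\infty)$ solve* (2.2), *with $V$ and $V'$ bounded. Then $J_x(\pi)\le V(x)$ for every policy. Equality holds if $H_V(R_t,a_t,c_t)=0$ for all $t<\tau$.*

PROOF. Apply Itô's formula to $e^{-\gamma t}V(R_t)$. The stochastic integral has a bounded integrand, so
$$E\big[e^{-\gamma(t\wedge\tau)}V(R_{t\wedge\tau})\big]+E\int_0^{t\wedge\tau}e^{-\gamma s}c_s\,ds=V(x)+E\int_0^{t\wedge\tau}e^{-\gamma s}H_V(R_s,a_s,c_s)\,ds .$$
Since $V(0)=0$, the first term is at most $e^{-\gamma t}\sup|V|$ in absolute value. The last term is nonpositive, and it vanishes under the stated condition. Let $t\to\infty$. □

**3. A smooth solution by one quadrature.**

3.1. *The construction.* Let $\Pi(z)=\min\{\beta,\max\{\alpha,z\}\}$. For real $y$ define
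$$(3.1)\qquad g(y)=\max_{\alpha\le a\le\beta}\frac{2(a\mu-\delta-y)}{\sigma^2a^2},\qquad A(y)=\Pi\Big(\frac{2(\delta+y)}{\mu}\Big).$$
The derivative of the quotient in $a$ has the sign of $2(\delta+y)-a\mu$, so $A(y)$ is the unique maximizer. In other words, for $a\in[\alpha,\beta]$,
$$(3.2)\qquad a\mu-\delta-\tfrac12\sigma^2a^2g(y)\le y,\quad\text{with equality iff }a=A(y).$$

The function $g$ is a maximum of affine functions whose slopes lie in a compact subset of $(-\infty,0)$. Hence it is continuous and strictly decreasing, and $g(-\infty)=\infty$. Also $g(\beta\mu-\delta)=0$. Therefore
$$\varphi(y)=y+\frac{\gamma}{g(y)}$$
is an increasing bijection of $(-\infty,\beta\mu-\delta)$ onto $\mathbb R$. Set
$$(3.3)\qquad m=\varphi^{-1}(M),\qquad \theta=g(m)=\frac{\gamma}{M-m}>0 .$$

The following observation motivates the construction but is not used in the proof. If $V'>0$ and $y=[\gamma V-M(1-V')^+]/V'$, the differential equation in (2.2) reads $-V''/V'=g(y)$. It gives $y'=\gamma+yg(y)$ where $V'>1$, and $y'=\gamma-(M-y)g(y)$ where $V'<1$. The number $m$ is the rest point of the second equation. So we shall run the first equation until it reaches $m$, and stay there.

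If $m>0$, put
$$(3.4)\qquad X(y)=\int_0^y\frac{du}{\gamma+ug(u)}\quad(0\le y\le m),\qquad x_1=X(m),\qquad k=1 .$$
The denominator is at least $\gamma$, so $X$ has a $C^1$ inverse $Y$ on $[0,x_1]$. It satisfies $Y(0)=0$ and
$$(3.5)\qquad Y'=\gamma+Yg(Y)\quad\text{on }(0,x_1).$$
If $m\le0$, put $x_1=0$ and $k=M/(M-m)\in(0,1]$.

In both cases let $Y(x)=m$ for $x\ge x_1$. Then $Y$ is Lipschitz and nondecreasing on $[0,\infty)$. For $x\ge0$ define
$$(3.6)\qquad p(x)=k\exp\Big(-\int_{x_1}^x g(Y(s))\,ds\Big),\qquad V(x)=\int_0^xp(s)\,ds,$$
$$(3.7)\qquad a^*(x)=A(Y(x)),\qquad c^*(x)=M\,\mathbf 1_{\{x\ge x_1\}} .$$

THEOREM 3.1. *The function $V$ is a twice continuously differentiable, increasing, strictly concave solution of* (2.2), *and $0\le V<M/\gamma$. The maximum in* (2.2) *is attained at $(a^*(x),c^*(x))$. Moreover, $V'>1$ exactly on $[0,x_1)$.*

PROOF. We have $V'=p>0$ and $V''=-g(Y)p$, where $g(Y)$ is continuous and $g(Y)\ge g(m)>0$. Thus $V$ is $C^2$, increasing and strictly concave. Since $p(x_1)=k\le1$, with equality if $x_1>0$, we have $p>1$ exactly on $[0,x_1)$.

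We claim that
$$(3.8)\qquad \gamma V=Yp+M(1-p)^+ .$$
The right side is continuous. It vanishes at $0$: if $m>0$, then $Y(0)=0$ and $p(0)>1$, and if $m\le0$, its value is $M-(M-m)k=0$. On $(0,x_1)$ its derivative is $(Y'-Yg(Y))p=\gamma p$, by (3.5). On $(x_1,\infty)$ it equals $M-(M-m)p$, whose derivative is $(M-m)\theta p=\gamma p$, by (3.3). This proves (3.8). It also shows that $\gamma V<M$ on $[x_1,\infty)$, and hence everywhere.

Substituting (3.8) into $H_V$ gives
$$H_V(x,a,c)=p\,\big[a\mu-\delta-\tfrac12\sigma^2a^2g(Y)-Y\big]+\big[c(1-p)-M(1-p)^+\big].$$
By (3.2), the first bracket is nonpositive and vanishes at $a=a^*(x)$. The second is nonpositive and vanishes at $c=c^*(x)$. □

3.2. *Closed formulas.* It remains to express these objects through the parameters. Put
$$N=\mu^2+2\gamma\sigma^2,\qquad \Gamma=\frac{\mu^2}{N},\qquad \kappa=\frac{2\mu\delta}{N},\qquad \tilde\kappa=\frac{2\mu(\delta+M)}{N},$$
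$$\underline a=\Pi(2\delta/\mu)=A(0),\qquad \bar a=\Pi(\tilde\kappa),\qquad y_z=\frac{\mu z}{2}-\delta,\qquad M_z=\frac{Nz}{2\mu}-\delta .$$
For $z\in[\alpha,\beta]$, (3.1) gives
$$(3.9)\qquad A(y_z)=z,\qquad g(y_z)=\frac{\mu}{\sigma^2z},\qquad \varphi(y_z)=M_z .$$
Finally, let
$$M^\circ=\varphi(0)=\frac{\gamma\sigma^2\underline a^2}{2(\underline a\mu-\delta)}\quad\text{if }\beta\mu>\delta,\qquad M^\circ=\infty\quad\text{otherwise.}$$

PROPOSITION 3.2. *We have $x_1>0$ if and only if $M>M^\circ$. Moreover, $m=M-\gamma/\theta$, and $-\theta$ is the negative root of*
$$(3.10)\qquad \tfrac12\sigma^2\bar a^2r^2+(\bar a\mu-\delta-M)r-\gamma=0 .$$
*For $x\ge x_1$,*
$$(3.11)\qquad a^*(x)=\bar a,\qquad V(x)=\frac M\gamma-\frac k\theta\,e^{-\theta(x-x_1)} .$$
*In particular, if $M\le M^\circ$, then $a^*\equiv\bar a$ and $V(x)=\frac M\gamma(1-e^{-\theta x})$.*

PROOF. The inequality $m>0$ holds exactly when $0$ is in the domain of $\varphi$ and $M>\varphi(0)$. This is the first assertion.

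Since $M=M_{\tilde\kappa}$, (3.9) and the monotonicity of $\varphi$ show that $m=y_{\tilde\kappa}$ if $\tilde\kappa\in[\alpha,\beta]$, that $m<y_\alpha$ if $\tilde\kappa<\alpha$, and that $m>y_\beta$ if $\tilde\kappa>\beta$. Hence $A(m)=\bar a$. Equality in (3.2) at $y=m$ now reads
$$\bar a\mu-\delta-\tfrac12\sigma^2\bar a^2\theta=M-\gamma/\theta,$$
which is (3.10) at $r=-\theta$. The formula for $V$ is (3.8) on $[x_1,\infty)$. When $m\le0$ we have $k/\theta=M/\gamma$. □

Suppose now that $M>M^\circ$. For $z\in\{\alpha,\beta\}$, let $u_z$ be the point of $[0,m]$ nearest to $y_z$, and let $\xi_z=X(u_z)$. Then $A(y)$ equals $\alpha$, $2(\delta+y)/\mu$ and $\beta$ on the respective intervals
$$[0,u_\alpha),\qquad[u_\alpha,u_\beta),\qquad[u_\beta,m).$$
Consequently $A(u_\alpha)=\underline a$ and $A(u_\beta)=\bar a$. Some of these intervals may be empty. Below, a difference belonging to an empty interval is read as $0$, and a ratio as $1$.

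Let $r_-<0<r_+$, depending on $z$, be the roots of $\frac12\sigma^2z^2r^2+(z\mu-\delta)r-\gamma=0$. Define
$$F_z(u)=\frac1{r_+-r_-}\log\frac{\gamma-r_-u}{\gamma-r_+u},\qquad G(a)=\frac{\mu\sigma^2}{N}\big(a+\kappa\log(a-\kappa)\big),$$
$$\Psi_z(u,t)=\frac{(\gamma-r_-u)e^{r_+t}-(\gamma-r_+u)e^{r_-t}}{\gamma(r_+-r_-)} .$$

THEOREM 3.3. *If $M>M^\circ$, then*
$$(3.12)\qquad \xi_\alpha=F_\alpha(u_\alpha),\qquad \xi_\beta-\xi_\alpha=G(\bar a)-G(\underline a),\qquad x_1-\xi_\beta=F_\beta(m)-F_\beta(u_\beta).$$
*The function $a^*$ equals $\alpha$ on $[0,\xi_\alpha)$, equals $G^{-1}(G(\underline a)+x-\xi_\alpha)$ on $[\xi_\alpha,\xi_\beta)$, and equals $\bar a$ on $[\xi_\beta,\infty)$. Furthermore,*
$$(3.13)\qquad V(x)=\begin{cases}p_\alpha\Psi_\alpha(u_\alpha,x-\xi_\alpha),&0\le x<\xi_\alpha,\\[1mm] p_\beta\,\dfrac{\mu a^*(x)-2\delta}{2\gamma}\Big(\dfrac{a^*(x)-\kappa}{\bar a-\kappa}\Big)^{-\Gamma},&\xi_\alpha\le x<\xi_\beta,\\[3mm] \Psi_\beta(m,x-x_1),&\xi_\beta\le x<x_1,\\[1mm] \dfrac M\gamma-\dfrac1\theta e^{-\theta(x-x_1)},&x\ge x_1,\end{cases}$$
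*where*
$$p_\beta=V'(\xi_\beta)=\partial_t\Psi_\beta(m,\xi_\beta-x_1),\qquad p_\alpha=V'(\xi_\alpha)=p_\beta\Big(\frac{\bar a-\kappa}{\underline a-\kappa}\Big)^{\Gamma}.$$

PROOF. The last line of (3.13) is (3.11). On $[0,x_1]$, (3.8) says that $\gamma V=YV'$, and $V'(x_1)=1$.

Consider a nonempty outer interval, on which $A\equiv z\in\{\alpha,\beta\}$, and let $u$ be its right endpoint. On its closure,
$$\gamma+yg(y)=\gamma+\frac{2y(z\mu-\delta-y)}{\sigma^2z^2}=\frac{(\gamma-r_+y)(\gamma-r_-y)}{\gamma}.$$
The left side and $\gamma-r_-y$ are positive, so $F_z$ is defined there and $F_z'=X'$. This gives the first and third formulas in (3.12).

On the corresponding interval of reserves, Theorem 3.1 gives
$$\tfrac12\sigma^2z^2V''+(z\mu-\delta)V'-\gamma V=0 .$$
The function $\Psi_z(u,\cdot)$ solves this linear equation with value $u/\gamma$ and slope $1$ at $0$. At $\xi=X(u)$ we have $V(\xi)=uV'(\xi)/\gamma$. Hence $V(x)=V'(\xi)\Psi_z(u,x-\xi)$, which gives the first and third lines of (3.13) and the value of $p_\beta$.

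If the middle interval is nonempty, then $\underline a\ge2\delta/\mu$, so $\kappa\le\Gamma\underline a<\underline a$. On $(\xi_\alpha,\xi_\beta)$ write $a=a^*(x)$, so that $Y=y_a$. By (3.5) and (3.9),
$$a'=\frac{N}{\mu\sigma^2}\,\frac{a-\kappa}{a}=\frac1{G'(a)},\qquad (\log V')'=-\frac{\mu}{\sigma^2a}=-\Gamma\,\frac{a'}{a-\kappa}.$$
Thus $G(a)-x$ and $(a-\kappa)^\Gamma V'$ are constant. Together with $\gamma V=y_aV'$, this gives the remaining formulas. □

REMARK 3.4. Our $\kappa$, $\tilde\kappa$, $M^\circ$ and $-\theta$ are $c$, $\tilde c$, $M_0(\underline a)$ and $\tilde r_-(\bar a)$ in [5]. The switching levels $x_\alpha,x_\beta$ of that paper, when positive and finite, are $\xi_\alpha,\xi_\beta$. To pass to the expressions printed there, use
$$\gamma-r_\pm y=\tfrac12\sigma^2z^2r_\pm\,(r_\pm+g(y))\qquad\text{when }A(y)=z,$$
at $y=y_z$ and $y=m$. This identity follows from (3.2) and the equation for $r_\pm$.

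A few constants in the arXiv version of [5] are misprinted, and the formulas above correct them. In the numbering of that paper:

- (3.42) and (3.43) need $\alpha$ in place of $2\delta/\mu$, and (3.42) lacks the summand $x_\alpha$.
- The logarithms in (3.42), (3.55) and (3.64) need the coefficient $\mu\sigma^2\kappa/N$.
- The value in (3.63) should be $2\delta\sigma^2\gamma/\mu^2$.

**4. The optimal policy.** We use one classical existence result [8, Chapter 5, Proposition 5.17]. If $b:\mathbb R\to\mathbb R$ is bounded and Borel, and $s:\mathbb R\to\mathbb R$ is Lipschitz, bounded and bounded away from zero, then $dR=b(R)\,dt+s(R)\,dW$ has a unique strong solution from every initial point.

Extend $a^*$ and $c^*$ to $x<0$ by their values at $0$. Since $A$ and $Y$ are Lipschitz and $\alpha\le a^*\le\beta$, this result applies to
$$(4.1)\qquad dR^*_t=\big[a^*(R^*_t)\mu-\delta-c^*(R^*_t)\big]dt+a^*(R^*_t)\sigma\,dW_t,\qquad R^*_0=x .$$

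THEOREM 4.1 (Main result of [5]). *For all values of the parameters, $v=V$, and the policy $\pi^*=(a^*(R^*_t),c^*(R^*_t))$ is optimal. Thus $v$ is a concave, increasing, twice continuously differentiable solution of* (2.2) *bounded by $M/\gamma$. The functions $v$, $a^*$ and the threshold $x_1$ are given by Proposition* 3.2 *when $M\le M^\circ$ and by Theorem* 3.3 *when $M>M^\circ$.*

PROOF. By Theorem 3.1, $V$ and $V'$ are bounded, $V$ solves (2.2), and $H_V$ vanishes along $\pi^*$ before $\tau$. Theorem 2.1 gives $J_x(\pi)\le V(x)=J_x(\pi^*)$ for every $\pi$. □

COROLLARY 4.2. *The optimal policy is as described in Table* 1.

PROOF. The numbers $M_\alpha,M_\beta,M^\circ,M$ are ordered in the same way as $y_\alpha,y_\beta,0,m$. Indeed, they are the images of these under $\varphi$, except when $\beta\mu\le\delta$, in which case $M^\circ=\infty$ and $y_\alpha,y_\beta,m<0$. Also, $y_z$ has the sign of $z-2\delta/\mu$. Each row of the table therefore records a position of $m$ among $y_\alpha,y_\beta,0$.

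If $m\le0$, then $x_1=0$ and $a^*\equiv\bar a$. If $m>0$, then $Y$ increases strictly from $0$ to $m$ on $[0,x_1]$ and is constant afterwards. Reading off $a^*=A(Y)$ gives the table. □

TABLE 1. *Dividends are paid at rate $M$ exactly when the reserve is at least $x_1$. After any rise, $a^*$ stays constant.*

| Debt | Range of $M$ | $x_1$ | $a^*$ | Theorem in [5] |
|---|---|---|---|---|
| $2\delta/\mu<\alpha$ | $M\le M^\circ$ | $0$ | $\alpha$ | 3.12 |
| | $M^\circ<M\le M_\alpha$ | $>0$ | $\alpha$ | 3.11 |
| | $M_\alpha<M\le M_\beta$ | $>0$ | $\alpha$ up to $\xi_\alpha>0$, then rises to $\tilde\kappa$ at $x_1$ | 3.9 |
| | $M>M_\beta$ | $>0$ | $\alpha$ up to $\xi_\alpha>0$, then rises to $\beta$ at $\xi_\beta<x_1$ | 3.8 |
| $\alpha\le2\delta/\mu<\beta$ | $M\le M_\alpha$ | $0$ | $\alpha$ | 3.16 |
| | $M_\alpha<M\le M^\circ$ | $0$ | $\tilde\kappa$ | 3.16 |
| | $M^\circ<M\le M_\beta$ | $>0$ | rises from $2\delta/\mu$ at $0$ to $\tilde\kappa$ at $x_1$ | 3.15 |
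| | $M>M_\beta$ | $>0$ | rises from $2\delta/\mu$ at $0$ to $\beta$ at $\xi_\beta<x_1$ | 3.13 |
| $\beta\le2\delta/\mu$ | $M\le M_\alpha$ | $0$ | $\alpha$ | 3.19 |
| | $M_\alpha<M<M_\beta$ | $0$ | $\tilde\kappa$ | 3.19 |
| | $M_\beta\le M\le M^\circ$ | $0$ | $\beta$ | 3.19 |
| | $M>M^\circ$ | $>0$ | $\beta$ | 3.18 |

REMARK 4.3. There is no other bounded $C^2$ solution $U$ of (2.2). For $\varepsilon>0$, the function $U(x)-V(x)-\varepsilon x$ attains its maximum. If that maximum is positive, then $U'=V'+\varepsilon$ and $U''\le V''$ at the maximum point. Choosing $(a,c)$ with $H_U=0$ there gives
$$0\le H_U-H_V\le\beta\mu\varepsilon-\gamma(U-V).$$
Hence $U(x)-V(x)\le\varepsilon(x+\beta\mu/\gamma)$ for all $x$. Let $\varepsilon\to0$, and then exchange $U$ and $V$. This covers every concave nondecreasing $C^2$ solution, since for such a solution (2.2) implies $\gamma U\le\beta\mu U'(0)+M$.

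**5. Interpretation and conclusions.** Below the threshold, $Y=\gamma v/v'$ is the interest on the value of the company, converted into cash at the marginal rate $v'$. By (3.1), the company treats this interest as additional debt. It chooses the activity that maximizes the ratio of drift to variance for the debt rate $\delta+Y$. As the reserve grows, so does $Y$, and the company takes more risk.

The payout bound $M$ does not appear in (3.5). It only determines the level $m$ at which $Y$ stops. Two companies that differ only in $M$ therefore act identically below the smaller of their thresholds, and $x_1$ is nondecreasing in $M$.

This also explains the redundancy of activities found in [5]. The range of $a^*$ is $[\underline a,\bar a]$ if $M>M^\circ$, and the single point $\bar a$ otherwise. Activities outside that range are never used. In particular, the largest activity $\beta$ is used at reserves strictly below the dividend threshold if and only if $M>\max\{M_\beta,M^\circ\}$.
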